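\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sq}{Sq}

\title[Generic triviality in an arbitrary variety]{Generic triviality of automorphisms of complete intersections in an arbitrary projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

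\begin{abstract}
Let $Y$ be any nondegenerate projective variety over an algebraically closed field. We show that a general complete intersection in $Y$ of hypersurfaces of degree at least two has no non-trivial linear automorphism, apart from a short list of exceptions which we determine exactly. Nothing is assumed about the characteristic or the singularities of $Y$. This extends theorems of Lyu--Zhang and Cui, in which $Y$ is a projective space.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic $p\geq 0$. For a closed subset $X\subset\PP^n$, its stabilizer in $\PGL_{n+1}(k)$ is denoted by $\Aut_L(X)$ and called the group of \emph{linear automorphisms} of $X$.

This group is trivial for a general hypersurface of degree $d\geq 3$ in $\PP^n$, $n\geq 2$, except for plane cubics \cite{MM,KS,Poonen3}. For general complete intersections in $\PP^n$ of dimension at least two and multidegree other than $(2)$ and $(2,2)$, Chen, Pan and Zhang \cite{CPZ} showed that it is trivial if $p=0$ and is a $p$-group otherwise. Lyu and Zhang \cite{LZ} obtained triviality for multidegrees $d_1\leq\dots\leq d_c$ when $p\neq 2$ and either $d_1\geq 3$ is prime to $p$, or $d_1=d_2=d_3=2$. Recently Cui \cite{Cui} settled the positive-dimensional complete intersections in $\PP^n$ in all characteristics.

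In these theorems the whole system of equations is general. We show that a single general equation suffices. The others may define any variety at all, however singular, and whether or not it is a complete intersection.

Varieties are integral. A variety is a \emph{cone} if it is a union of lines through one point, so $\PP^n$ counts as a cone. A \emph{quadric} is a hypersurface of degree two.

\begin{theorem}[= Theorem~\ref{thm:main}]\label{thm:intro}
Let $Y\subset\PP^n$ be a closed subvariety not contained in a hyperplane. Let $X$ be the intersection of $Y$ with general hypersurfaces of degrees $d_1,\dots,d_c\geq 2$, where $1\leq c\leq\dim Y$. Then $\Aut_L(X)$ is trivial, except precisely in the following cases:
\begin{itemize}
\item the multidegree is $(2)$, and $Y$ is a cone or a quadric;
\item the multidegree is $(2,2)$, and $Y=\PP^n$;
\item $X$ is a cubic curve in $Y=\PP^2$, or consists of three or four points of $Y=\PP^1$.
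\end{itemize}
\end{theorem}

Taking $Y=\PP^n$ recovers the results above; of these, our proof uses only the case of hypersurfaces. An element of $\Aut_L(X)$ is not assumed to preserve $Y$, and there is no evident reason for it to do so when the $d_i$ are small compared with the degrees of the equations of $Y$. For large degrees, extension of automorphisms to the ambient variety is studied by Quedo \cite{Quedo}. The closest result for a general ambient variety is the second theorem of \cite{LZ}. It treats the full automorphism group, but only for sufficiently ample hypersurfaces in a smooth complex variety.

The proof starts from the following criterion, established in Section~\ref{sec:criterion}.

\begin{theorem}[= Theorem~\ref{thm:criterion}]
Suppose $\dim Y\geq 2$, and let $X$ be a general section of $Y$ of degree $d\geq 2$. Assume that, for a general hyperplane $H$, the inclusion of $H$ is isolated among the linear embeddings $H\to\PP^n$ that carry $X\cap H$ into $X$. Then $\Aut_L(X)$ is trivial if $d\geq 3$. If $d=2$, its non-trivial elements are involutions preserving $Y$.
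\end{theorem}

The hypothesis is a form of maximal variation of the hyperplane sections of $X$, a property studied for general hypersurfaces in \cite{vOV}. We reduce it to a statement about curves by induction on the dimension. One step of this induction is modelled on Beauville's link between maximal variation and the weak Lefschetz property \cite{Beauville}.

In Section~\ref{sec:main} we prove the statement about curves and deduce Theorem~\ref{thm:intro}. As in \cite{LZ}, the last task is to exclude involutions. We do so by degenerating $Y$ to the cone over a linear section.

Like \cite{CPZ}, we exploit the fact that an automorphism of the general member of a family deforms with it. However, we work with dimensions of varieties and not with tangent spaces. This matters, because in the generality of Theorem~\ref{thm:intro} the stabilizer group scheme can be non-reduced; see Remark~\ref{rem:nonreduced}.

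\section{A criterion in terms of hyperplane sections}
\label{sec:criterion}

\begin{situation}\label{sit:basic}
Let $\PP^n=\PP(V)$ be the space of lines in $V$. Let $Y\subset\PP^n$ be a nondegenerate variety of dimension $m\geq 1$, with affine cone $\hat Y\subset V$ and homogeneous coordinate ring $R$. Thus $R_1=V^*$. Let $G(Y)\subset\GL(V)$ be the stabilizer of $\hat Y$. For $0\neq F\in R_d$, let $X_F\subset Y$ be the zero set of $F$. All groups and parameter spaces carry their reduced structure.

For a hyperplane $H$, let $E(F,H)$ be the set of linear embeddings $\phi\colon H\to\PP^n$ with $\phi(X_F\cap H)\subset X_F$. We say that $(Y,d)$ has \emph{rigid sections} if the inclusion is an isolated point of $E(F,H)$ for general $(F,H)$.
\end{situation}

\begin{theorem}\label{thm:criterion}
Suppose that $m,d\geq 2$ and that $(Y,d)$ has rigid sections. Let $F\in R_d$ be general. If $d\geq 3$, then $\Aut_L(X_F)=\{1\}$. If $d=2$, every element of $\Aut_L(X_F)$ is represented by some $g\in G(Y)$ with $g^2=1$ and $F\circ g=F$.
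\end{theorem}

Three standard facts will be used repeatedly.
\begin{itemize}
\item If a morphism $Z\to B$ of finite type has a section $\sigma$, then $\dim_{\sigma(b)}Z_b$ is upper semicontinuous in $b$ \cite[13.1.3]{EGA}. We refer to this as \emph{semicontinuity}.
\item Flat morphisms of finite type are open. Hence it is a closed condition that a member of a flat family be mapped into a member of a family of closed sets.
\item If a connected affine group $K\neq 1$ acts with finite kernel on an integral projective curve, then the normalization of the curve is $\PP^1$. If $K$ fixes $i\leq 3$ points of this $\PP^1$, then $\dim K\leq 3-i$.
\end{itemize}

\begin{lemma}\label{lem:bertini}
Let $d\geq 1$ and let $F\in R_d$ be general.
\begin{enumerate}
\item The set $X_F$ is irreducible if $m\geq 2$, and consists of $d\deg Y$ smooth points of $Y$ if $m=1$. Every form in $R$ of degree at most $d$ vanishing on $X_F$ lies in $kF$.
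\item We have $\dim R_d\geq dn+1$.
\item Let $m\geq 2$. If $d\geq 2$, or if $Y$ is not a cone, then $X_F$ is not a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Bertini's theorems give the first assertion, and show that the divisor of $F$ on the normalization of $Y$ is reduced. If $A$ vanishes on $X_F$, then $A/F$ is therefore a regular section of $\mathcal O(\deg A-d)$ on the normalization.

(2) By (1), a general hyperplane section spans its hyperplane. Its Hilbert function is thus at least $n$ in positive degrees, and $\dim R_d-\dim R_{d-1}\geq n$.

(3) Fix $v\in Y$, and consider the forms $F$ satisfying (1) for which $X_F$ is a cone with vertex $v$. It suffices to show that they have codimension greater than $m$. If $v$ is not a vertex of $Y$, the lines of $Y$ through $v$ sweep out a proper closed subset. So there are finitely many such $F$ up to scalars, whereas $\dim\PP(R_d)>m$. If $v$ is a vertex of $Y$, write $R=R'[x_0]$ accordingly. The coefficients of $F$ as a polynomial in $x_0$ vanish on $X_F$, so $F\in R'_d$ by (1). Here $d\geq 2$, and $R'_d$ has codimension $\dim R_{d-1}>m$.
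\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For general $F$, the identity component of $\Aut_L(X_F)$ fixes a general hyperplane pointwise, so $\Aut_L(X_F)$ is finite. Choose a dense open set $B\subset R_d$ on which this and Lemma~\ref{lem:bertini}(1) hold. Let $I$ be an irreducible component of
\[
\{(F,g): F\in B,\ g\in\Aut_L(X_F)\}
\]
that dominates $B$. It suffices to treat a general point $(F,g)$ of each such $I$. After shrinking $I$, we may assume that $g^N=1$ in $\PGL(V)$ for a fixed $N$, and that the minimal polynomial of a lift of $g$ has a fixed degree $r$. We fix a lift $g\in\GL(V)$.

Let $\ell\in R_1$ be general, and put $H=\{\ell=0\}$ and $\ell'=\ell g^{-1}$. For $0\neq A\in R_{d-2}$, consider the pencil
\[
F_s=F+s\,\ell\ell'A .
\]
Since $I\to B$ is dominant and quasi-finite, there is an irreducible curve $C$ of pairs $(s,\gamma)$ with $(F_s,\gamma)\in I$, which passes through $(0,g)$ and on which $s$ is not constant. We will show that $\gamma$ is constant.

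\emph{Step 1: $\gamma$ agrees with $g$ on $H$.}
Let $\mathcal E$ be the total space of the sets $E(F,H)$ over a dense open set of pairs $(F,H)$. The inclusions form a section of $\mathcal E$, which by hypothesis is an irreducible component. So $\mathcal E$ coincides with this section near its general point.

The sets $X_{F_s}\cap H$ and $X_{F_s}\cap gH$ do not depend on $s$, and $g$ maps the first to the second. Hence $\gamma^{-1}g|_H\in E(F_s,H)$. This defines a map $C\to\mathcal E$ through a general point of the section, so its image lies in the section. We may therefore lift $\gamma$ to
\[
\gamma=g+w\otimes\ell\in\GL(V),
\]
where $w\colon C\to V$ vanishes at $(0,g)$.

\emph{Step 2: the scalar $\tau=\gamma^N$ is constant on $C$.}
The tuples in $R_d\times R_1^m$ having a common zero on $Y$ form an irreducible hypersurface. Its equation $\Res$ has the same degree $\delta>0$ in each linear argument. It is unchanged when a multiple of one argument is added to another, since unipotent groups have no characters.

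The zero set of $\Res(F_s,\cdot)$ is irreducible and depends only on $X_{F_s}$. Thus there is a scalar $\chi$ with
\[
\Res(F_s,\ell_1\gamma,\dots,\ell_m\gamma)=\chi\Res(F_s,\ell_1,\dots,\ell_m),
\qquad \chi^N=\tau^{m\delta}.
\]
Take $\ell_1=\ell'$. We have $\ell'\gamma=\kappa\ell$, where $\kappa=1+\ell'(w)=\det\gamma/\det g$. Consequently
\[
\kappa^\delta\Res(F,\ell,\ell_2g,\dots,\ell_mg)=\chi\Res(F,\ell',\ell_2,\dots,\ell_m),
\]
and both resultants are non-zero for general $\ell_2,\dots,\ell_m$. So $\kappa^\delta/\chi$ is constant on $C$. Its $N$-th power is a constant multiple of $\tau^{(n+1-m)\delta}$. As $m\leq n$, the function $\tau$ is constant.

\emph{Step 3: $w=0$.}
The minimal polynomials of the maps $\gamma$ divide $z^N-\tau$, so one of them, say $P$, occurs infinitely often. It is monic of degree $r$, and $P(\gamma)=0$ on all of $C$. As $\ell$ is general, the forms $\ell,\ell g,\dots,\ell g^{r-1}$ are linearly independent. Choose $v\in V$ with $\ell(g^iv)=0$ for $i<r-1$ and $\ell(g^{r-1}v)=1$. Then $\gamma^iv=g^iv$ for $i<r$, and $\gamma^rv=g^rv+w$. Hence
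\[
0=P(\gamma)v=P(g)v+w=w.
\]

\emph{Step 4: conclusion.}
The element $g$ preserves infinitely many distinct divisors $X_{F_s}$, so $g\in G(Y)$. By Lemma~\ref{lem:bertini}(1), infinitely many $F_s$ are eigenvectors of $g$. So $g$ acts on the whole pencil by the scalar $\theta$ for which $F\circ g=\theta F$. Applying this to $\ell\ell'A$ and cancelling $\ell$, we find
\[
(\ell g)\cdot(A\circ g)=\theta\,(\ell g^{-1})\cdot A
\]
for general $\ell$ and all $A\in R_{d-2}$. If $d=2$, this says that $g^2=\theta$, and we rescale $g$. If $d\geq 3$, it shows that $g$ fixes all ratios of elements of $R_{d-2}$. Then $g$ is the identity on $Y$, and hence on $\PP^n$.
\end{proof}

To verify the hypothesis of the theorem we need a lemma. A \emph{reflection} is a non-trivial element of $\PGL(V)$ fixing a hyperplane pointwise. It has the form $1+w\otimes\ell$; its \emph{axis} is $\{\ell=0\}$ and its \emph{center} is $[w]$.

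If $Y$ is neither a cone nor a quadric, then $\deg Y\geq 3$. By Lemma~\ref{lem:bertini}, its general linear sections of positive dimension are again neither cones nor quadrics.

\begin{lemma}\label{lem:reflections}
Suppose that $Y$ is neither a cone nor a quadric.
\begin{enumerate}
\item The reflections preserving $Y$ form a set of dimension less than $n$. In particular, a general hyperplane is not the axis of such a reflection.
\item A general flag $H_1\supset\dots\supset H_m$ of linear subspaces, with $H_i$ of codimension $i$, has finite stabilizer in $\Aut_L(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reflections preserving $Y$ with a given center $v$ form, with the identity, a group preserving each line through $v$. This group is finite, since otherwise the line joining $v$ to a general point of $Y$ would lie in $Y$. So if (1) fails, a general point $v\in\PP^n$ is such a center.

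In that case the triples $(x,y,v)$ with $x\neq y$ in $Y$ and $v\in\overline{xy}$ form a set of dimension at least $n+m$. Its dimension is $2m+1$, so $Y$ is a hypersurface. Now take a general line $L$ and a general point $v\in L$. A reflection with center $v$ induces a non-trivial automorphism of $L$ fixing $v$ and preserving $L\cap Y$. But $L\cap Y$ has at least three points, so it has only finitely many automorphisms, and the non-trivial ones do not fix $v$.

(2) The identity component of the stabilizer fixes at least three smooth points of the curve $Y\cap H_{m-1}$. So it acts trivially on this curve and on $H_{m-1}$. Applying (1) successively, we see that it acts trivially on $H_{m-2},\dots,H_0=\PP^n$.
\end{proof}

For $m\geq 1$ and $d\geq 2$, consider the following condition on $(Y,d)$. It plays the role of the weak Lefschetz property.
\begin{itemize}
\item[(L)] There are $0\neq\Lambda\in R_{d-1}$, a subspace $W\subset R_d$ containing $\Lambda R_1$ as a hyperplane, and $F\in\PP(W)$, such that $(1,F)$ is isolated in
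\begin{equation}\label{eq:Z}
\{(h,F')\in\PGL(V)\times\PP(W): h(X_F)\subset X_{F'}\}.
\end{equation}
\end{itemize}
The triples $(\Lambda,W,F)$ form an irreducible variety. By semicontinuity, (L) holds if and only if, for general $F\in R_d$ and $\Lambda\in R_{d-1}$, the point $(1,0)$ is isolated in
\[
Z(F,\Lambda)=\{(h,\mu)\in\PGL(V)\times R_1: h(X_F)\subset X_{F+\Lambda\mu}\}.
\]
It is enough to check this for one pair with $\Lambda\neq0$ and $F\notin\Lambda R_1$.

\begin{proposition}\label{prop:induction}
Let $m,d\geq 2$, and suppose that $(Y\cap H,d)$ satisfies \textup{(L)} for a general hyperplane $H$. Then $(Y,d)$ has rigid sections. If moreover $d\geq 3$, or $Y$ is neither a cone nor a quadric, then $(Y,d)$ satisfies \textup{(L)}.
\end{proposition}

\begin{proof}
Let $H=\{\ell=0\}$, $F\in R_d$ and $\Lambda\in R_{d-1}$ be general, and choose $v\in V$ with $\ell(v)=1$. For $a\in k$, $h\in\GL(\hat H)$ and $\mu\in\hat H^*$, define $\phi\colon\hat H\to V$ by
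\[
\phi(x)=hx+a\,\mu(hx)\,v .
\]
Take $h$ modulo scalars, and impose the closed conditions
\[
\phi(x)\in\hat Y,\qquad F(\phi(x))+\mu(hx)\Lambda(\phi(x))=0
\qquad\text{for all }[x]\in X_F\cap H.
\]
The point $(h,\mu)=(1,0)$ is a solution for every $a$. For $a=0$ the solution set is $Z(F|_H,\Lambda|_H)$, in which this point is isolated. For $a\neq 0$ it is a neighborhood of the inclusion in $E(F+a^{-1}\ell\Lambda,H)$. By semicontinuity the inclusion is isolated there for general $a$. This proves the first assertion.

For the second, let $F$ be general, and let $\Lambda$ be divisible by a general linear form $\ell$, with zero set $H$. Let $(h,\mu)$ move in an irreducible subvariety of $Z(F,\Lambda)$ through $(1,0)$. Near this point $X_{F+\Lambda\mu}$ is irreducible, so it equals $h(X_F)$. It contains $X_F\cap H$, so $h^{-1}|_H\in E(F,H)$. By the first assertion, $h$ fixes $H$ pointwise. It remains to show that $h=1$, for then $\mu=0$ by Lemma~\ref{lem:bertini}(1).

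If $d\geq 3$, take $\Lambda$ divisible by two general linear forms. Then $h$ fixes two hyperplanes pointwise, and $h=1$.

If $d=2$, take $\Lambda=\ell$. By Lemma~\ref{lem:reflections}(1), a reflection $h$ with axis $H$ does not preserve $Y$. So $Y\cap h^{-1}Y$ contains only finitely many irreducible divisors of $Y$. These reflections form a family of dimension $n+1$, and $n+1<2n\leq\dim\PP(R_2)$. Hence none of them maps a general $X_F$ into $Y$, and again $h=1$.
\end{proof}

\section{Automorphisms of complete intersections in a projective variety}
\label{sec:main}

We keep the notation of Situation~\ref{sit:basic}. This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $1\leq c\leq m$ and $2\leq d_1\leq\dots\leq d_c$. Let $X\subset Y$ be cut out by general forms of these degrees. Then $\Aut_L(X)\neq\{1\}$ if and only if one of the following holds:
\begin{enumerate}
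\item $c=1$, $d_1=2$, and $Y$ is a cone or a quadric;
\item $c=2$, $d_1=d_2=2$, and $Y=\PP^n$;
\item $c=1$, and $(Y,d_1)$ is $(\PP^2,3)$, $(\PP^1,3)$ or $(\PP^1,4)$.
\end{enumerate}
\end{theorem}

\begin{observation}\label{obs:reduction}
It suffices to treat $c=1$. Indeed, let $c\geq 2$, and let $Y'\subset Y$ be cut out by the first $c-1$ forms. By Lemma~\ref{lem:bertini}, $Y'$ is a nondegenerate variety and is not a cone. It is a quadric only if $Y=\PP^n$, $c=2$ and $d_1=2$. Since triviality of $\Aut_L(X)$ is a constructible condition on the forms, the theorem for $Y$ follows from the theorem for $(Y',d_c)$.
\end{observation}

\begin{remark}\label{rem:nonreduced}
The theorem does not hold for stabilizer group schemes. For $p>0$, the hypersurface $x_0^px_2+x_1^px_3+x_4^{p+1}=0$ in $\PP^4$ is neither a cone nor a quadric. Yet its section by any quadric $F$ is preserved by the linear vector field $(\partial_1F)\partial_0-(\partial_0F)\partial_1$.
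\end{remark}

\subsection*{Sections of curves}

Let $Y$ be a curve of degree $e$. Then $e\geq n$, with equality exactly for rational normal curves. Recall that a rational normal curve is the only one through any $n+3$ of its points. Also, if $r<\dim R_d$, a general form vanishing at $r$ general points of $Y$ is a general element of $R_d$.

\begin{proposition}\label{prop:curves}
Let $Y$ be a curve of degree $e\geq 2$, and let $d\geq 2$. If $d=2$, assume that $Y$ is neither a conic nor a twisted cubic. Then $(Y,d)$ satisfies \textup{(L)}.
\end{proposition}

\begin{proof}
\textbf{Case 1: $e=n$ or $d\geq 3$.}
Put $r=3$ if $e=n$, and $r=n+2$ otherwise. Then
\[
\dim R_{d-1}>r,\qquad \dim R_d-r>n+1.
\]
For $e=n$ this holds because $(d-1)n\geq 4$. For $e>n$, the Hilbert function of a general hyperplane section is at least $n+1$ from degree two on, so $\dim R_i\geq i(n+1)$, and we use $d\geq 3$.

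Let $\Sigma\subset Y$ be a set of $r$ general points. Choose $\Lambda\neq 0$ and a general $F$, both vanishing on $\Sigma$; then $F\notin\Lambda R_1$. For $(h,\mu)\in Z(F,\Lambda)$, counting points gives $h(X_F)=X_{F+\Lambda\mu}\supset\Sigma$. As $X_F$ is finite, $h$ fixes $\Sigma$ pointwise on the connected component of $(1,0)$. If $e>n$, this gives $h=1$. If $e=n$, the curves $Y$ and $hY$ share $dn\geq n+3$ points. Then $h$ preserves $Y$ and fixes three of its points, so $h=1$. In both cases $\mu=0$.

\textbf{Case 2: $e>n$ and $d=2$.}
Let $\Gamma=Y\cap H$ be a general hyperplane section. We first note:
\begin{equation}\label{eq:frame}
\text{an automorphism of $H$ fixing $\Gamma$ pointwise is trivial.}
\end{equation}
Indeed, $\Gamma$ spans $H$ and is linearly dependent. The triples $(H,x,y)$ with $x\neq y$ in $Y\cap H$ form an irreducible variety. So any two points of $\Gamma$ lie in a common minimal dependent subset, and the points of such a subset have the same eigenvalue.

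Choose a general hyperplane $H'=\{\ell'=0\}$, and then a general $H=\{\ell=0\}$. Put $\Gamma'=Y\cap H'$. By \eqref{eq:frame}, the group of automorphisms of $H'$ preserving $\Gamma'$ is finite. We may therefore assume that none of its non-trivial elements fixes $H\cap H'$ pointwise. Since $\Gamma$ imposes more than $n$ conditions on quadrics, there is $F_1\in R_2$ such that $F_1/\ell'$ does not agree on $\Gamma$ with a linear form. We take
\[
\Lambda=\ell,\qquad W=kF_1\oplus\ell R_1,\qquad F=\ell\ell'.
\]

Suppose that the set \eqref{eq:Z} contains an irreducible curve $C$ through $(1,F)$. For $(h,F')\in C$, counting points gives $h\Gamma=Y\cap hH$ and $h\Gamma'=Y\cap hH'$. It also shows that $F'$ is proportional to $(\ell h^{-1})(\ell'h^{-1})$. In particular $h$ is not constant on $C$.

If $hH\neq H$ generically on $C$, then $F'|_\Gamma$ is a non-zero multiple of $F_1|_\Gamma$. So $F_1/(\ell'h^{-1})$ agrees on $\Gamma$ with a linear form. Letting $h$ tend to $1$ contradicts the choice of $F_1$. Thus $hH=H$. As $C$ is connected, $h$ fixes $\Gamma$ pointwise, and by \eqref{eq:frame} it fixes $H$ pointwise. The hyperplane $hH'$ must vary, since otherwise $h$ would also fix $H'$ pointwise.

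For $x\in\Gamma'$, the hyperplane $hH'$ is spanned by $H\cap H'$ and $hx$. So $h\mapsto hx$ is a dominant map $C\to Y$. Given $x_1\neq x_2$ in $\Gamma'$, we can therefore find $h_1,h_2$ on $C$ with $h_1x_1=h_2x_2$. Then $h_1H'=h_2H'$, and hence $h_1\Gamma'=h_2\Gamma'$. So $h_2^{-1}h_1$ preserves $\Gamma'$, fixes $H\cap H'$ pointwise, and moves $x_1$. This contradicts the choice of $H$.
\end{proof}

The criterion does not apply when $X$ is finite. There we use monodromy, in the spirit of \cite{KS,LZ}.

\begin{proposition}\label{prop:points}
Let $Y$ be a curve of degree $e$, and let $d\geq 2$ with $de\geq 5$. Then $\Aut_L(X_F)=\{1\}$ for general $F\in R_d$.
\end{proposition}

\begin{proof}
If $e=n$, then $de\geq n+3$, so $\Aut_L(X_F)$ preserves $Y\cong\PP^1$. A general set of at least five points of $\PP^1$ has no automorphisms.

Let $e>n$, and consider the covering $\{(F,x):x\in X_F\}\to\PP(R_d)$. Its Galois group is doubly transitive, because the triples $(F,x,y)$ with $x\neq y$ in $X_F$ form an irreducible variety. Subschemes of length three, and non-collinear subschemes of length four, impose independent conditions on $R_d$. So a general $F$ vanishing doubly at a given smooth point has exactly a double zero there, and its other zeros are simple and at smooth points. The total space of the covering is smooth over this $F$, so the inertia group is generated by a transposition. Thus the Galois group is $\mathfrak S_{de}$.

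Let $X$ be the geometric generic fiber. Some $n+2$ of its points are in general position, hence any $n+2$ are. So $\Aut_L(X)$ is a subgroup of $\mathfrak S_{de}$, and it is normalized by the Galois group. If it is non-trivial, it contains a $3$-cycle, which forces $de-3\leq n+1$. Since $de\geq 2n+2$, this leaves $n=2$, $e=3$, $d=2$. But then $X$ lies on a unique smooth conic, and the $3$-cycle fixes three points of that conic, which is absurd.
\end{proof}

\subsection*{The cubic scrolls}

The twisted cubic was left out of Proposition~\ref{prop:curves}, so the varieties having it as a section need a separate argument.

\begin{lemma}\label{lem:scrolls}
Suppose that $m\geq 2$, and that $Y$ has degree three and codimension two and is not a cone. Then $\Aut_L(X_F)=\{1\}$ for general $F\in R_2$.
\end{lemma}

\begin{proof}
By the classification of varieties of minimal degree \cite{EH}, $Y$ is the smooth cubic scroll in $\PP^4$ or the Segre threefold $\PP^1\times\PP^2$. Its ideal $I_Y$ is generated by the three maximal minors of a $2\times 3$ matrix, each row of which consists of independent linear forms.

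The quadrics containing $X_F$ are spanned by $(I_Y)_2$ and $F$. A linear syzygy among them does not involve $F$, while each row of the matrix gives a syzygy involving all of $(I_Y)_2$. So $X_F$ determines $(I_Y)_2$, and every $g\in\Aut_L(X_F)$ preserves $Y$.

On the scroll, $X_F$ is given by $a_2u^2+a_3uv+a_4v^2=0$. Here $a_i$ is a general binary form of degree $i$ on the base, $(u:v)$ are fiber coordinates, and $v=0$ is the directrix. So $X_F$ is the curve $y^2+a_3y+a_2a_4=0$, a general curve of genus two. In every characteristic its only non-trivial automorphism is the hyperelliptic involution \cite{Poonen2}. Now $g$ preserves the directrix, which meets $X_F$ in two non-Weierstrass points lying in different fibers. Hence $g=1$.

On the Segre threefold, write $F=s^2q_0+stq_1+t^2q_2$ with general conics $q_i$. The half-discriminant of $F$, as a conic depending on $(s:t)$, is a general binary sextic, since that of $a\,yz+b\,xz+c\,xy$ is $abc$. So $g$ acts trivially on $\PP^1$. It then preserves every conic in the net spanned by the $q_i$, and fixes the singular point of every line pair in the net. These points form an irreducible curve. They are not collinear, since a general net is spanned by three general line pairs. Hence $g=1$.
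\end{proof}

We can now prove the main theorem, postponing only the exclusion of involutions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{obs:reduction}, we take $c=1$ and write $d=d_1$.

(i) \emph{The listed cases are exceptions.} This is classical for (3). If $Y$ is a cone and $d=2$, write $R=R'[x_0]$ and, after scaling, $F=x_0^2+x_0\lambda+q$. The substitution $x_0\mapsto-x_0-\lambda$ preserves $Y$ and $F$, and it is non-trivial as $\lambda\neq 0$.

If $Y=\{Q=0\}$ is a smooth quadric, the pencil spanned by $Q$ and $F$ contains a cone. Its vertex $v$ is not on $Y$, because the intersection is smooth. Take $v=(1:0:\dots:0)$, write $Q=x_0^2+x_0\lambda+q$, and use the same substitution. It is trivial only if $p=2$ and $v$ lies in the radicals of the polar forms of both $Q$ and $F$. The first radical is at most a point, so this does not happen for general $F$.

(ii) \emph{There are no other exceptions.} For $m=1$ this is Proposition~\ref{prop:points}. For $Y=\PP^n$ with $n\geq 2$, $d\geq 3$ and $(n,d)\neq(2,3)$, it is the classical theorem on hypersurfaces \cite{MM,KS,Poonen3}. If $d=2$ and the general curve section of $Y$ is a twisted cubic, it is Lemma~\ref{lem:scrolls}.

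In all remaining cases, Proposition~\ref{prop:curves} applies to the general curve section of $Y$. By Proposition~\ref{prop:induction} and induction, $(Y,d)$ has rigid sections. Theorem~\ref{thm:criterion} finishes the proof for $d\geq 3$. For $d=2$ it leaves only the involutions excluded by Proposition~\ref{prop:involutions} below.
\end{proof}

\subsection*{Involutions}

From now on $G(Y)$ acts on $R$ by $hF=F\circ h^{-1}$.

\begin{proposition}\label{prop:involutions}
Suppose that $Y$ is neither a cone nor a quadric. Then a general $F\in R_2$ is not fixed by any non-scalar $g\in G(Y)$ with $g^2=1$.
\end{proposition}

The proof rests on the following degeneration and on three lemmas.

\begin{situation}\label{sit:cone}
Let $1\leq j\leq m$, and let $L\subset R_1$ be spanned by general forms $\ell_1,\dots,\ell_j$. Let $Y'\subset Y$ be their zero set and $R'$ its homogeneous coordinate ring. We identify $R'_1$ with a complement of $L$ in $R_1$. Put
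\[
z_i=\ell_i/\epsilon,\qquad
\mathcal R=R[\epsilon,z_1,\dots,z_j]\subset R[\epsilon,\epsilon^{-1}].
\]
The graded pieces of $\mathcal R$ are free $k[\epsilon]$-modules of finite rank. The fiber of $\mathcal R$ at any $\epsilon\neq 0$ is $R$. The fiber at $\epsilon=0$, modulo nilpotents, is $R'[z_1,\dots,z_j]$. Indeed, every component of the locus $\ell_i=\epsilon z_i$ in $\hat Y\times\Aff^j\times\Aff^1$ has dimension at least $m+2$, while its part over $\epsilon=0$ is $\hat Y'\times\Aff^j$, of dimension $m+1$. So this locus is $\operatorname{Spec}\mathcal R$.

Let an algebraic group $G$ act linearly on $V$ preserving $Y$, not necessarily faithfully. Set
\[
\mathcal G=\{(h,\mu_1,\dots,\mu_j,\epsilon)\in G\times(R'_1)^j\times\Aff^1:
h\ell_i\equiv\epsilon\mu_i \bmod L\}.
\]
Writing $h\ell_i=\sum_l\alpha_{il}\ell_l+\epsilon\mu_i$, we let this point act on $\mathcal R_1$ through $h$ on $R_1$ and through $hz_i=\sum_l\alpha_{il}z_l+\mu_i$. So $h$ can be applied to any quadratic expression in elements of $\mathcal R_1$, and the result depends regularly on the point of $\mathcal G$.

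For $\epsilon\neq 0$ the fiber $\mathcal G_\epsilon$ is $G$ with its given action. The fiber $\mathcal G_0$ is $G_L\times(R'_1)^j$, where $G_L$ is the stabilizer of $L$. The identity of $G$ gives a section $1$ of $\mathcal G\to\Aff^1$. For $F\in R_2$, we write $F'$ for its restriction to $Y'$.
\end{situation}

\begin{lemma}\label{lem:noline}
Let $p\neq 2$, and allow $Y$ also to be a finite set spanning $\PP^n$, with $m=0$. Suppose that a general flag $H_1\supset\dots\supset H_m$ has finite stabilizer in $G$. Let $F\in R_2$ be general. Then for every $0\neq\lambda\in R_1$, the point $(1,0)$ is isolated in
\[
\{(h,t)\in G\times\Aff^1: hF=F+t\lambda^2\}.
\]
If $m\geq 1$ and $j=1$, the same holds with $G$, $R$, $F$ replaced by $\mathcal G_0$, $R'[z]$, $z^2+F'$.
\end{lemma}

\begin{proof}
For $m=0$, the group $G$ is finite and $\lambda^2\neq 0$. Let $m\geq 1$. By induction, the first assertion holds for $(Y',G_L)$.

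We prove the second assertion first. Write $\lambda=az+\lambda'$ and $hz=\alpha z+\mu$. The equation $h(z^2+F')=z^2+F'+t\lambda^2$ amounts to
\[
\alpha^2=1+ta^2,\qquad \alpha\mu=ta\lambda',\qquad hF'=F'+t\alpha^{-2}\lambda'^2 .
\]
Consider an irreducible family of solutions through $(1,0)$. By induction, the last equation forces $h=1$ in $G_L$, whether or not $\lambda'=0$. Then $\alpha=1$, $ta^2=0$ and $t\lambda'^2=0$. So $t=0$ and $\mu=0$.

Now consider the equation $h(z^2+F)=z^2+F+t\lambda^2$ in $\mathcal R_2$. By semicontinuity, the pairs $(\epsilon,[\lambda])$ for which $(1,0)$ is not an isolated solution form a closed subset of $\Aff^1\times\PP^n$. This subset misses the fiber over $\epsilon=0$, and hence the fiber over a general $\epsilon$. So the first assertion holds for $F+\epsilon^{-2}\ell^2$. By the same argument it is an open condition on $F$.
\end{proof}

The next two lemmas are needed only for $p=2$.

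\begin{lemma}\label{lem:ranktwo}
Suppose that $m\geq 2$ and that $Y$ is neither a cone nor a quadric. Let $P\subset V$ be a general subspace of codimension two. Then only finitely many $h\in G(Y)$ are the identity on $P$.
\end{lemma}

\begin{proof}
Projection from a general subspace of $P$ of dimension $n-m-1$ maps $Y$ finitely and birationally onto a hypersurface of the same degree. The elements $h$ in question descend injectively to it. This hypersurface is not a cone: otherwise its general rulings would lift to lines covering $Y$, each passing through one of the finitely many points over the vertex. So we may assume that $Y$ is a hypersurface.

Suppose the lemma fails. Then the pairs $(h,P)$ with $1\neq h\in G(Y)$ and $h|_P=1$ form a set of dimension at least $2n-1$. For each such $h$, the planes $S\subset V$ containing $(h-1)V$ depend on as many parameters as the subspaces $P\subset\ker(h-1)$. The Grassmannian of planes has dimension $2n-2$. So it has an irreducible locally closed subset $\Sigma$, of some codimension $b\geq 0$, such that the groups
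\[
K_S=\{h\in G(Y):(h-1)V\subset S\}^\circ,\qquad S\in\Sigma,
\]
have dimension at least $b+1$.

Fix $S\in\Sigma$. The group $K_S$ preserves every affine plane $x+S$. As $Y$ is not a cone, $\hat Y\to V/S$ is dominant and its general fiber is a curve. So the orbit of a general $x\in\hat Y$ is a curve.

Let $U\subset\Hom(V/S,S)$ be the identity component of the kernel of $K_S\to\GL(S)$. We claim that $\dim U\leq 1$. For general $u\in V/S$, the connected subgroup $Uu\subset S$ has dimension at most one. If $\dim U\geq 2$, the annihilator in $U$ of a general $u'$ has a non-trivial identity component $U'$. For general $u$ we then get
\[
Uu=U'u=U'(u+u')=U(u+u').
\]
So $Uu$ is independent of the general point $u$. In particular it is stable under scalars, so it is a line. Translation by this line preserves $\hat Y$, and $Y$ is a cone. This proves the claim. It follows that $K_S$ acts with finite kernel on a general plane $x+S$.

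Next, $\dim K_S\leq 2$. If the closure of a general orbit is not a line, then $K_S$ acts on it with finite kernel and fixes its points at infinity, which gives the bound. If it is a line, its direction is an eigenline of $K_S$ in $S$. This direction varies with $x$, as $Y$ is not a cone. So $K_S$ acts on $S$ by scalars, and $\dim K_S\leq\dim U+1$.

Thus $b\leq 1$. Divisors on the Grassmannian are ample, so every projective plane $\Pi\subset\PP^n$ contains a family of dimension at least $2-b$ of lines $\PP(S)$ with $S\in\overline\Sigma$. The pairs $(S,\Pi)$ form an irreducible variety. Hence a general $\Pi$ contains a $(2-b)$-dimensional family of lines for which $S\in\Sigma$ and $K_S$ acts on $\Pi$ with finite kernel.

The plane curve $D=Y\cap\Pi$ is integral of degree at least three, and one of these lines passes through at least $2-b$ smooth points of $D$. The corresponding $K_S$ acts on $D$ with finite kernel, so $D$ is rational and therefore singular. Then $K_S$ fixes at least $3-b$ points of the normalization of $D$. This gives $\dim K_S\leq b$, a contradiction.
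\end{proof}

\begin{lemma}\label{lem:squares}
Let $p=2$, and let $\Sq\subset R_2$ be the subspace of squares of linear forms. If $Y$ is neither a cone nor a quadric, then the stabilizer in $G(Y)$ of a general element of $R_2/\Sq$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $m=1$. If a non-zero element has a stabilizer of dimension at least two, the normalization of $Y$ is $\PP^1$, and the stabilizer induces a subgroup of $\PGL_2$ containing a Borel subgroup. The Borel subgroups form a one-dimensional family. Each contains a torus with a dense orbit on $Y$. The weight spaces of this torus in $R_2$ are lines, so it has finitely many fixed points in $\PP(R_2/\Sq)$. The points in question thus form a set of dimension at most one. But $\dim\PP(R_2/\Sq)\geq 2$: for $n\geq 3$ use Lemma~\ref{lem:bertini}(2), and for $n=2$ we have $\dim R_2=6$.

Let $m\geq 2$. Use Situation~\ref{sit:cone} with $j=2$ and $G=G(Y)$. For general $F$, consider the equation
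\[
h(z_1z_2+F)=z_1z_2+F+\nu^2
\]
in a point of $\mathcal G$ and a linear form $\nu$. By semicontinuity, it suffices to show that the solutions over $\epsilon=0$ form a set of dimension at most one.

Compare coefficients in $R'[z_1,z_2]$. A square has no terms in $z_1z_2$ or in $z_iR'_1$. So $\det(\alpha_{il})=1$ and $\mu_1=\mu_2=0$, and $h$ fixes $F'$ modulo squares. The form $\nu$ is determined by $h\in G_L$.

If $m=2$, then $\dim G_L\leq 2$ by Lemma~\ref{lem:reflections}(2). The character $\det(\alpha_{il})$ is non-constant on the scalars, so its kernel has dimension at most one. If $m\geq 3$, then $G_L\to G(Y')$ has finite kernel by Lemma~\ref{lem:ranktwo}, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:involutions}]
Suppose the contrary. Then there is an irreducible variety $I\subset G(Y)\times R_2$ dominating $R_2$ and consisting of pairs $(g,F)$ with $g$ non-scalar, $g^2=1$ and $gF=F$.

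For such a $g$ and a general $\eta\in R_1$, the form $g\eta$ vanishes on no component of $X_\eta$. So
\[
(g-1)(\mu\cdot g\eta)=\eta\cdot g\mu-\mu\cdot g\eta\qquad(\mu\in R_1)
\]
is zero only for $\mu\in k\eta$. Thus the fixed space of $g$ in $R_2$ has codimension at least $n$, and the image of $I$ in $G(Y)$ has dimension at least $n$. By Lemma~\ref{lem:reflections}(1), we may shrink $I$ so that
\begin{equation}\label{eq:noreflection}
\text{no $g$ occurring in $I$ is a reflection.}
\end{equation}

If $m=1$, the involutions in $\Aut_L(Y)$ form a set of dimension at most two. Then $n=2$, and every involution of $\PP^2$ is a reflection. This contradicts \eqref{eq:noreflection}, so we assume $m\geq 2$.

\textbf{Case 1: $p=2$.}
For general $F$, the pairs $(g,\nu)$ with $\nu\in R_1$ and $(g,F+\nu^2)\in I$ form a set of dimension at least $n+1$. Each such $g$ fixes $F$ modulo $\Sq$. By Lemma~\ref{lem:squares}, some $g$ is therefore paired with a set of $\nu$ of dimension at least $n$. The difference of any two of these $\nu$ is fixed by $g$. So $g$ is a reflection, contrary to \eqref{eq:noreflection}.

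\textbf{Case 2: $p\neq 2$.}
We use induction on $m$. Apply Situation~\ref{sit:cone} with $j=1$ to the group
\[
G=\{h\in G(Y):\det h=\pm1\}.
\]
It contains all involutions, and it satisfies the hypothesis of Lemma~\ref{lem:noline} by Lemma~\ref{lem:reflections}(2).

Take a general $F$ and put $F_\epsilon=z^2+F=F+\epsilon^{-2}\ell^2$. As $I$ dominates $R_2$, there are a finite extension $k'$ of $k(\epsilon)$ and $g\in G(k')$ with $(g,F_\epsilon)\in I(k')$. Let $\mathcal O\subset k'$ be a valuation ring over $\epsilon=0$, with maximal ideal $\mathfrak m$. Put $M=\mathcal R_1\otimes_{k[\epsilon]}\mathcal O$.

We claim that $gM=M$. Otherwise there is $\eta\in\mathfrak mM$ such that $g\eta$ lies in $M$ and has non-zero reduction $\lambda$. Over $k'$, the pairs $(g',t)$ with $(g',F_\epsilon+t\eta^2)\in I$ are cut out of $I\times\Aff^1$ by $\dim R_2$ equations. So they form a set of positive dimension at $(g,0)$. For each of them, $h=gg'$ satisfies
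\[
h(F_\epsilon+t\eta^2)=F_\epsilon+t(g\eta)^2 .
\]
This equation defines a closed subscheme of $\mathcal G_{\mathcal O}\times\Aff^1$ containing the section $(1,0)$. Its generic fiber has positive dimension at that section, and hence so does its special fiber. On the special fiber the equation implies
\[
h(z^2+F')=z^2+F'+t\lambda^2\quad\text{in } R'[z].
\]
This contradicts Lemma~\ref{lem:noline}, and the claim follows.

Thus $g$ acts on $\mathcal R\otimes\mathcal O$, and induces a graded involution $g_0$ of $R'[z]$ fixing $z^2+F'$. As $Y'$ is not a cone, the cone over $Y'$ has a single vertex, so $g_0$ preserves $R'_1$. Comparing coefficients gives $g_0z=\pm z$ and $g_0F'=F'$. By induction, $g_0$ is a scalar on the $n$-dimensional space $R'_1$.

Since $p\neq 2$, the module $M$ is the direct sum of the two eigenmodules of $g$. One of them therefore has rank at least $n$. So $g$ is a reflection, which contradicts \eqref{eq:noreflection} and completes the proof.
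\end{proof}

\end{document}
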